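\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\hka}{\widehat{\kappa}}
\newcommand{\hal}{\widehat{\alpha}}

\title{Concentration of Shrinkage Mean Estimators via Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the concentration theorem of Cat\~ao, Resende and Orenstein for the shrinkage estimators $\hmu=\hka+\frac1n\sum_{i=1}^n(X_i-\hka)w(\hal|X_i-\hka|)$ under heavy tails and adversarial contamination. A deterministic argument shows that $\hmu$ is close to the mean of the clean sample truncated at one fixed level, and Bernstein's inequality does the rest. No empirical process theory is used. The proof also gives explicit constants and removes, for every admissible weight function $w$, the assumption that the base estimator $\hka$ is independent of the sample.
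\end{abstract}

\section{Introduction}\label{sec:intro}

Consider the problem of estimating the mean $\mu$ of a distribution $P$ on $\R$ from $n$ independent draws $X_{1:n}=(X_1,\dots,X_n)$. When $P$ has heavy tails, or when some of the draws have been tampered with, a few points can ruin the sample average. A natural remedy is to start from a rough estimate $\hka$ and pull distant points towards it. This leads to the shrinkage estimators
\begin{equation}\label{eq:intro}
\hmu=\hka+\frac1n\sum_{i=1}^n(X_i-\hka)\,w(\hal|X_i-\hka|),
\end{equation}
where $w:[0,\infty)\to[0,1]$ is non-increasing and the scale $\hal$ is tuned so that a prescribed total weight $\eta$ is removed from the sample. The choices $w(t)=\mathbf 1_{t<1}$, $w(t)=1\wedge t^{-1}$ and $w(t)=(1-t^2)_+$ give versions of the trimmed mean, the Winsorized mean and the estimator of Lee and Valiant \cite{LV}.

Cat\~ao, Resende and Orenstein \cite[Theorem 3.1]{CRO} proved a single concentration bound for this whole family. The obstacle is that $\hal$ depends on the data, so \eqref{eq:intro} is not an average of independent terms. Their proof traps $\hal$ between two implicitly defined population scales and controls an empirical process over that interval, using a VC-dimension computation, an entropy integral and Bousquet's inequality. Contamination is then treated by a further argument. The present paper shows that a direct comparison with a truncated mean can replace these steps.

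\subsection{Main results}

\subsubsection{Concentration via truncation}

Suppose that an adversary may replace up to $\eps n$ sample points, and write $\nu_p=(\E|X_1-\mu|^p)^{1/p}$. Here is the finite-variance case of the result; Theorem~\ref{thm:main} covers all moments $p>1$.

\begin{theorem}[Finite variance --- informal statement]\label{thm:informal}
Let $P$ be atom-free, let $w$ satisfy the assumptions of Section~\ref{sec:assumptions} with $p=2$, and take $\eta=\ln\frac4\delta+\frac32\eps n<n$. If $|\hka-\mu|\le R$ with probability at least $1-\frac\delta4$, then with probability at least $1-\delta$, whatever the adversary does,
\[
|\hmu-\mu|\le C_w(\nu_2+R)\sqrt{\frac1n\ln\frac4\delta+\eps}.
\]
\end{theorem}

The idea of the proof is as follows. Choose a deterministic radius $M$ so large that shrinking at scale $1/M$ would remove less weight than $\eta$. Then $\hal\ge 1/M$, so every shrunken point is within $O(M)$ of $\mu$. There are only $O(\eta)$ points that are corrupted or farther than $M$ from $\mu$, and the remaining points lose total weight $O(\eta)$. Hence $\hmu$ is within $O(M\eta/n)$ of the clean sample mean truncated at level $M$. The latter is an average of bounded independent variables.

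\subsubsection{Dependent base estimators}

The good event in this argument does not involve $\hka$. The bound therefore holds for all base estimates within distance $R$ of $\mu$ at once, and $\hka$ may be computed from the same contaminated sample as $\hmu$. In \cite{CRO}, independence is assumed for general $w$ and is removed for $w(t)=\mathbf 1_{t<1}$ in a separate appendix.

\subsection{Related works}\label{sec:related}

The study of mean estimators with Gaussian-type deviations under heavy tails was initiated by Catoni \cite{Catoni}. Lower bounds under moment assumptions appear in \cite{DLLO} and, with contamination, in \cite{Minsker}. Matching upper bounds are known for the trimmed mean \cite{OOR} and the Winsorized mean \cite{LM,KP}. Lee and Valiant \cite{LV} obtained the sharp constant for $w(t)=(1-t^2)_+$, and handled a dependent base estimator by showing that their estimator varies little with it. Robustness of that estimator was established in \cite{LMSV}. To our knowledge, \cite{CRO} contains the only previous proof for general $w$.

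The closest antecedent of our method is the principle that trimming is close to truncation at a fixed level, provided that few points exceed that level. It is implicit in the work of Lugosi and Mendelson \cite{LM} and was developed by Oliveira and Rico \cite{ORico} and Oliveira and Resende \cite{ORes}; see \cite[Lemma 24]{ORT} for a recent formulation. The observation that deleting a little mass from a well-behaved sample barely moves its mean is the resilience property of \cite{SCV}. The analysis of a truncated mean by Bernstein's inequality is standard; see \cite[Lemma 1]{BCL}.

Three elementary ingredients come from \cite{CRO} itself: the bound $t\,w(\alpha t)\le\alpha^{-1}\sup_s s\,w(s)$, the use of Bernstein's inequality and $w(t)\ge 1-t^p$ to bound the scale from below, and a countability argument for ties. Our contribution is to extend the trimming--truncation comparison to arbitrary weights (Lemma~\ref{lem:comparison}). A single soft count of the clean sample both limits the number of distant points and bounds $\hal$ from below, uniformly over the base estimate and the contamination. No upper bound on $\hal$ is needed.

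\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and setup}

Throughout, $X,X_1,\dots,X_n$ are i.i.d.\ with law $P$ and mean $\mu$, and $\nu_q=(\E|X-\mu|^q)^{1/q}$. We fix $p>1$ with $\nu_p<\infty$. The $\eps$-contaminations of a sample $x_{1:n}$ form the set
\[
\sA(x_{1:n},\eps)=\{Y_{1:n}\in\R^n:\#\{i:Y_i\ne x_i\}\le\eps n\}.
\]
The weight function $w:[0,\infty)\to[0,1]$ is non-increasing and right-continuous, with $w(0)=1$. Given $\eta\in(0,n)$, a base estimate $\kappa\in\R$ and data $Y_{1:n}$, put
\begin{equation}\label{eq:alpha}
W(\alpha)=\sum_{i=1}^n\bigl(1-w(\alpha|Y_i-\kappa|)\bigr),\qquad
\hal=\inf\{\alpha>0:W(\alpha)\ge\eta\}.
\end{equation}
Thus $W(\alpha)$ is the weight removed at scale $\alpha$. The estimator is the average of the shrunken points:
\begin{equation}\label{eq:estimator}
\hmu(\kappa;Y_{1:n})=\frac1n\sum_{i=1}^n Z_i,\qquad Z_i=\kappa+w_i\,(Y_i-\kappa),\qquad w_i=w(\hal|Y_i-\kappa|).
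\end{equation}
These are the definitions of \cite{CRO}. If many $Y_i$ equal $\kappa$, the set in \eqref{eq:alpha} may be empty. In that case we let $\hal=\infty$ and $w_i=\lim_{\alpha\to\infty}w(\alpha|Y_i-\kappa|)$, which under Assumption~\ref{as:tail} below gives $Z_i=\kappa$ for all $i$.

A base estimator is any real random variable $\hka$. Its accuracy is measured by
\[
R_{\hka}(\delta)=\inf\{t>0:\Pr[|\hka-\mu|>t]\le\delta\}.
\]
Since tail functions are right-continuous, $\Pr[|\hka-\mu|>R_{\hka}(\delta)]\le\delta$.

\subsection{Assumptions}\label{sec:assumptions}

We keep three of the four assumptions of \cite{CRO}. The one we drop is the independence of $\hka$ and $X_{1:n}$.

\begin{assumption}\label{as:tail}
$c_w:=\sup_{t\ge0}t\,w(t)<\infty$.
\end{assumption}
This keeps the shrunken points near the base estimate: $|Z_i-\kappa|\le c_w/\hal$.

\begin{assumption}\label{as:origin}
$w(t)\ge(1-t^p)_+$ for every $t\ge0$.
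\end{assumption}
This limits the weight lost by nearby points: $1-w(t)\le 1\wedge t^r$ for every $r\in(1,p]$.

\begin{assumption}\label{as:atoms}
$P$ has no atoms.
\end{assumption}
This prevents many clean points from crossing a jump of $w$ at the same scale.

\section{Concentration of shrinkage estimators}\label{sec:main}

\begin{theorem}[Concentration under adversarial contamination]\label{thm:main}
Suppose that Assumptions~\ref{as:tail}--\ref{as:atoms} hold. Let $\eps\in[0,\frac12)$, $\delta\in(0,1)$ and $\xi>0$. Set
\[
L=\ln\frac4\delta,\qquad \eta=L+(1+\xi)\eps n,\qquad C_{w,\xi}=8(10+3c_w)\frac{(1+\xi)^2}{\xi},
\]
and assume $\eta<n$. For $R\ge0$, define
\begin{equation}\label{eq:bound}
B(R)=\sqrt2\inf_{1<q\le2\wedge p}\nu_q\Bigl(\frac Ln\Bigr)^{1-\frac1q}
+C_{w,\xi}\inf_{1<r\le p}(\nu_r+R)\Bigl(\frac Ln+\eps\Bigr)^{1-\frac1r}.
\end{equation}
\begin{enumerate}
\item[(i)] For each $R\ge0$, with probability at least $1-\frac{3\delta}4$, the bound $|\hmu(\kappa;Y_{1:n})-\mu|\le B(R)$ holds for all $\kappa\in[\mu-R,\mu+R]$ and all $Y_{1:n}\in\sA(X_{1:n},\eps)$.
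\item[(ii)] Let $\hka$ be any base estimator and $R=R_{\hka}(\frac\delta4)$. With probability at least $1-\delta$, the bound $|\hmu(\hka;Y_{1:n})-\mu|\le B(R)$ holds for all $Y_{1:n}\in\sA(X_{1:n},\eps)$.
\item[(iii)] If $R\le C\nu_{2\wedge p}$, then
\[
B(R)\le C_{w,\xi}(2C+3)\left\{\nu_{2\wedge p}\Bigl(\frac Ln\Bigr)^{1-\frac1{2\wedge p}}+\nu_p\,\eps^{1-\frac1p}\right\}.
\]
\end{enumerate}
\end{theorem}

The first term of \eqref{eq:bound} is the fluctuation of a truncated mean. The second is the cost of moving $O(\eta)$ units of weight a distance comparable to the truncation level.

Part (ii) contains the main bound of \cite[Theorem 3.1]{CRO}. That bound has the same second term, and its first term has the larger factor $C_{w,\xi}(\nu_q+\nu_q^{q/2}R^{1-q/2})$ in place of $\sqrt2\,\nu_q$. It is proved there for independent $\hka$ and under the condition $(1+2\xi)\eps+(16+4\xi^{-1})L/n<1$, which implies $\eta<n$.

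\begin{remark}\label{rem:second}
Part (iii) is the ``in particular'' clause of \cite[Theorem 3.1]{CRO}, with the evident misprint $\nu^p$ read as $\nu_p$. That clause assumes $R\le C\nu_p$, which is our hypothesis when $p\le2$. For $p>2$ it must be understood as in \cite[Theorem 1.1]{CRO}, where the hypothesis is imposed for every exponent and so includes $R\le C\nu_2$. With $R\le C\nu_p$ alone the clause is false, as Appendix~\ref{app:example} shows. In that case, taking $q=2$ and $r=p$ in \eqref{eq:bound} gives the bound of (iii) with the extra term $\nu_p(L/n)^{1-1/p}$ inside the braces.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The estimator commutes with translations, so we may assume $\mu=0$. Fix $R\ge0$, $q\in(1,2\wedge p]$ and $r\in(1,p]$. Let $h=\eta-\eps n=L+\xi\eps n$ be the part of the budget $\eta$ that the adversary cannot use up, and choose the truncation level
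\[
M=8\,\frac{1+\xi}{\xi}\,(\nu_r+R)\Bigl(\frac n\eta\Bigr)^{1/r}>0.
\]
Since $\eta<n$ and $\frac{\xi}{1+\xi}\eta\le h$, we have
\begin{equation}\label{eq:M}
1<L\le h\le\eta,\qquad R\le M,\qquad n\Bigl(\frac{\nu_r+R}{M}\Bigr)^r\le\frac h8.
\end{equation}
The proof uses two fixed functions, a truncation and a soft count of distant points:
\[
\tau(x)=x\,\mathbf 1_{|x|\le M},\qquad g(x)=1\wedge\Bigl(\frac{|x|+R}{M}\Bigr)^r.
\]
The first lemma is deterministic. It deals with the random scale, the base estimate and the adversary together.

\begin{lemma}[Shrinkage is close to truncation]\label{lem:comparison}
Suppose that $x_{1:n}\in\R^n$ satisfies
\begin{enumerate}
\item[(a)] $\sum_{i=1}^n g(x_i)<h$;
\item[(b)] for every $\alpha>0$ and $\kappa\in\R$, there are at most two indices $i$ such that $w$ is discontinuous at $\alpha|x_i-\kappa|$.
\end{enumerate}
Then, for all $|\kappa|\le R$ and all $Y_{1:n}\in\sA(x_{1:n},\eps)$,
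\[
\Bigl|n\,\hmu(\kappa;Y_{1:n})-\sum_{i=1}^n\tau(x_i)\Bigr|\le(8+3c_w)M\eta.
\]
\end{lemma}

\begin{proof}
For $\alpha\le1/M$, Assumption~\ref{as:origin} gives $1-w(\alpha|x_i-\kappa|)\le g(x_i)$, and so $W(\alpha)\le\eps n+\sum_i g(x_i)<\eta$. Hence $\hal\ge1/M$. By Assumption~\ref{as:tail}, every shrunken point satisfies
\[
|Z_i|\le|\kappa|+c_w/\hal\le(1+c_w)M.
\]

Call $i$ \emph{bad} if $Y_i\ne x_i$, if $|x_i|>M$, or if $\hal<\infty$ and $w$ is discontinuous at $\hal|x_i-\kappa|$. Since $g(x)=1$ for $|x|>M$, there are at most $\eps n+h+2=\eta+2\le3\eta$ bad indices. Each has $|Z_i-\tau(x_i)|\le(2+c_w)M$.

For every other index, $Y_i=x_i=\tau(x_i)$, so
\[
|Z_i-\tau(x_i)|=(1-w_i)|x_i-\kappa|\le2M(1-w_i).
\]
For these indices, $w(\alpha|Y_i-\kappa|)\to w_i$ as $\alpha\uparrow\hal$. Since $W(\alpha)<\eta$ for all $\alpha<\hal$, their lost weights $1-w_i$ add up to at most $\eta$. Altogether,
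\[
\sum_{i=1}^n|Z_i-\tau(x_i)|\le3\eta\,(2+c_w)M+2M\eta=(8+3c_w)M\eta.\qedhere
\]
\end{proof}

It remains to check the two hypotheses for the clean sample and to bound its truncated sum. The only tool needed is Bernstein's inequality, recalled as Lemma~\ref{lem:bernstein}.

\begin{lemma}[The clean sample]\label{lem:clean}
With probability at least $1-\frac{3\delta}4$, the sample $X_{1:n}$ satisfies (a), (b) and
\begin{enumerate}
\item[(c)] $\bigl|\sum_{i=1}^n\tau(X_i)\bigr|\le\sqrt2\,A+2M\eta$, where $A=n\,\nu_q(L/n)^{1-1/q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Minkowski's inequality and \eqref{eq:M}, $n\,\E g(X)^2\le n\,\E g(X)\le h/8$. Since $g\le1$ and $L\le h$, Bernstein's inequality shows that, with probability at least $1-\frac\delta4$,
\[
\sum_{i=1}^n g(X_i)\le\frac h8+\sqrt{\frac{hL}4}+\frac L3\le\frac{23}{24}\,h.
\]

(b) As $w$ is monotone, the set $J=\{s\in\R:w\text{ is discontinuous at }|s|\}$ is countable. Almost surely the $X_i$ are distinct. If (b) then fails, there are $\alpha$, $\kappa$ and distinct $i,j,k$ with $s_l:=\alpha(X_l-\kappa)\in J$ for $l=i,j,k$. Eliminating $\alpha$ and $\kappa$ gives
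\[
X_k=X_i+\frac{s_k-s_i}{s_j-s_i}\,(X_j-X_i).
\]
Thus $X_k$ lies in a countable set determined by $X_i$ and $X_j$. By independence and Assumption~\ref{as:atoms}, this has probability zero for each triple $(i,j,k)$.

(c) Since $\E X=0$, we have $n|\E\tau(X)|\le n\,\E|X|\mathbf 1_{|X|>M}\le n\,\nu_r^rM^{1-r}\le Mh/8$, by \eqref{eq:M}. Also $n\,\E\tau(X)^2\le v:=n\,\nu_q^qM^{2-q}$. Applying Bernstein's inequality to $\tau$ and to $-\tau$, we find that, with probability at least $1-\frac\delta2$,
\[
\Bigl|\sum_{i=1}^n\tau(X_i)\Bigr|\le\frac{Mh}8+\sqrt{2vL}+\frac{ML}3.
\]
Finally, $\sqrt{vL}=A^{q/2}(ML)^{1-q/2}\le A+ML$. Since $L\le h\le\eta$ and $\frac18+\sqrt2+\frac13<2$, this gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On the event of Lemma~\ref{lem:clean}, Lemma~\ref{lem:comparison} and the bound $\eta\le(1+\xi)(L+\eps n)$ give, for all $|\kappa|\le R$ and $Y_{1:n}\in\sA(X_{1:n},\eps)$,
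\[
|\hmu(\kappa;Y_{1:n})|\le\frac{\sqrt2\,A}n+(10+3c_w)\frac{M\eta}n
\le\sqrt2\,\nu_q\Bigl(\frac Ln\Bigr)^{1-\frac1q}+C_{w,\xi}(\nu_r+R)\Bigl(\frac Ln+\eps\Bigr)^{1-\frac1r}.
\]
Choose deterministic pairs $(q_k,r_k)$ along which the right side tends to $B(R)$. With probability at least $1-\frac{3\delta}4$, infinitely many of the corresponding events occur. This proves (i). Intersecting with the event $\{|\hka-\mu|\le R\}$ proves (ii).

For (iii), take $q=2\wedge p$ in \eqref{eq:bound}, and take $r=2\wedge p$ if $\eps\le L/n$ and $r=p$ otherwise. In both cases $\nu_r+R\le(1+C)\nu_r$ and $(L/n+\eps)^{1-1/r}\le2\max\{L/n,\eps\}^{1-1/r}$. The claim follows because $\sqrt2\le C_{w,\xi}$.
\end{proof}

\section{Discussion}

The proof shows why the shape of $w$ does not affect the rate: every admissible shrinkage estimator, for every base estimate within $R$ of $\mu$, stays close to the same truncated mean. Sample splitting is therefore unnecessary. When $\eps=0$ and $p>2$, taking $q=2$ and $r=p$ in \eqref{eq:bound} gives $\nu_2\sqrt{2L/n}$ plus a term of smaller order as $L/n\to0$ with $P$ and $R$ fixed, so the leading constant is the Gaussian one. The constant $C_{w,\xi}$ has not been optimized, and the argument does not recover the sharp constant that \cite{LV} obtain uniformly over distributions with finite variance. The multivariate extension and the other properties studied in \cite{CRO} are not treated here.

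\appendix

\section{Bernstein's inequality}

\begin{lemma}[{\cite[Theorem 2.10]{BLM}}]\label{lem:bernstein}
Let $U_1,\dots,U_n$ be independent, with $U_i\le b$ for some $b>0$ and $\sum_i\E U_i^2\le v$. For every $t>0$,
\[
\Pr\Bigl[\sum_{i=1}^n(U_i-\E U_i)\ge\sqrt{2vt}+\frac{bt}3\Bigr]\le e^{-t}.
\]
\end{lemma}

This is the case $c=b/3$ of the cited theorem, since $\sum_i\E(U_i)_+^k\le v\,b^{k-2}\le\frac{k!}2\,v\,(b/3)^{k-2}$ for $k\ge3$. We use it with $t=L$, so that $e^{-t}=\delta/4$.

\section{The hypothesis of part (iii)}\label{app:example}

The following example justifies Remark~\ref{rem:second}. It is not used in the proof of Theorem~\ref{thm:main}.

\begin{proposition}
Let $p>2$, $\eps=0$, $w(t)=\mathbf 1_{t<1}$ and $\hka\equiv1$. Let $\mathcal P$ be the class of atom-free distributions with $\mu=0$ and $\nu_p=1$, so that $R_{\hka}(\frac\delta4)=\nu_p$ throughout $\mathcal P$. For every $K>0$ and all $n,\delta$ with $\eta=L<n$, some $P\in\mathcal P$ satisfies
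\[
\Pr\bigl[|\hmu(\hka;X_{1:n})-\mu|>K\nu_2\sqrt{L/n}\bigr]>\delta.
\]
\end{proposition}

\begin{proof}
Almost surely no $X_i$ equals $1$, so $\hal<\infty$, and right-continuity gives $\sum_i(1-w_i)\ge\eta$. Hence
\[
\hmu=\frac1n\sum_{i=1}^n(1-w_i)+\frac1n\sum_{i=1}^n w_iX_i\ge\frac\eta n-\frac1n\sum_{i=1}^n|X_i|.
\]
By Markov's inequality, $\hmu\ge\eta/(2n)$ with probability at least $1-2n\nu_2/\eta$. It therefore suffices to show that $\nu_2$ can be arbitrarily small in $\mathcal P$. Mix the uniform distributions on $[-s,s]$ and $[-s^{-1/p},s^{-1/p}]$ with weights $1-s$ and $s$. The mixture has $\nu_p^p\ge1/(p+1)$ and $\nu_2^2\le s^2+s^{1-2/p}$. Rescale it so that $\nu_p=1$, and let $s\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press, 2013.

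\bibitem{BCL} S.~Bubeck, N.~Cesa-Bianchi and G.~Lugosi. Bandits with heavy tail. \emph{IEEE Trans. Inform. Theory}, 59(11):7711--7717, 2013.

\bibitem{CRO} A.~Cat\~ao, L.~Resende and P.~Orenstein. Improved concentration for mean estimators via shrinkage. arXiv:2512.12750, 2025. Numbering refers to the revised version.

\bibitem{Catoni} O.~Catoni. Challenging the empirical mean and empirical variance: a deviation study. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 48(4):1148--1185, 2012.

\bibitem{DLLO} L.~Devroye, M.~Lerasle, G.~Lugosi and R.~I. Oliveira. Sub-Gaussian mean estimators. \emph{Ann. Statist.}, 44(6):2695--2725, 2016.

\bibitem{KP} A.~B. Kock and D.~Preinerstorfer. Winsorized mean estimation with heavy tails and adversarial contamination. arXiv:2504.08482, 2025.

\bibitem{LMSV} J.~C.~H. Lee, W.~McKelvie, M.~Song and P.~Valiant. All-purpose mean estimation over $\R$: optimal sub-Gaussianity with outlier robustness and low moments performance. In \emph{ICML}, PMLR 267:33435--33475, 2025.

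\bibitem{LV} J.~C.~H. Lee and P.~Valiant. Optimal sub-Gaussian mean estimation in $\R$. In \emph{FOCS}, 2021. arXiv:2011.08384.

\bibitem{LM} G.~Lugosi and S.~Mendelson. Robust multivariate mean estimation: the optimality of trimmed mean. \emph{Ann. Statist.}, 49(1):393--410, 2021.

\bibitem{Minsker} S.~Minsker. Uniform bounds for robust mean estimators. arXiv:1812.03523, 2018.

\bibitem{OOR} R.~I. Oliveira, P.~Orenstein and Z.~F. Rico. Finite-sample properties of the trimmed mean. arXiv:2501.03694, 2025.

\bibitem{ORes} R.~I. Oliveira and L.~Resende. Trimmed sample means for robust uniform mean estimation and regression. arXiv:2302.06710, 2023.

\bibitem{ORico} R.~I. Oliveira and Z.~F. Rico. Improved covariance estimation: optimal robustness and sub-Gaussian guarantees under heavy tails. arXiv:2209.13485, 2022.

\bibitem{ORT} R.~I. Oliveira, Z.~F. Rico and P.~Thompson. Robust dimension-free estimation of simple random tensors: optimal guarantees under heavy tails and adversarial contamination. arXiv:2609.00675, 2026.

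\bibitem{SCV} J.~Steinhardt, M.~Charikar and G.~Valiant. Resilience: a criterion for learning in the presence of arbitrary outliers. In \emph{ITCS}, 2018. arXiv:1703.04940.

\end{thebibliography}

\end{document}
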